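\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pmod}[1]{\ (\mathrm{mod}\,#1)}

\allowdisplaybreaks

\title{A short proof of the exact formula for partitions without sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges and Bringmann found a Rademacher-type series for the number of partitions without sequences, whose generating function is a mixed mock modular form of weight $0$. We give a short proof of their formula and correct two misprints in its statement. The proof integrates the whole generating function over Ford circles and rests on a single exponential sum estimate. No multiplier has to be evaluated and no Mordell integral has to be approximated.
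\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ count the partitions of $n$. With $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, Euler's product reads
\[
 P(q):=\sum_{n\ge0}p(n)q^n=\frac1{(q;q)_\infty}.
\]
Up to a power of $q$, this function is modular of weight $-\frac12$. Rademacher \cite{R37} used this to write $p(n)$ as a convergent series of Kloosterman sums and Bessel functions, and he later shortened his proof by integrating along Ford circles \cite{R43}. In negative weight the Kloosterman sums may be bounded trivially. In weight $0$ one needs cancellation, as in his work on the $j$-function \cite{R38}.

Exact formulas also exist beyond modular forms. The transformation laws of Ramanujan's mock theta function
\[
 f(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2},
\]
found by Watson \cite{W} and Andrews \cite{A66}, contain Mordell integrals. These leave no trace in the exact formula of Bringmann and Ono \cite{BO} for its coefficients, but they can enter the main terms once $f$ is multiplied by a modular form.

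Such a product governs the number $p_2(n)$ of \emph{partitions without sequences} of $n$, that is, partitions in which no two parts are consecutive integers. They go back to MacMahon \cite{Mac} and occur in work of Holroyd, Liggett, and Romik on cellular automata \cite{HLR}. By a result of Andrews \cite{A05},
\begin{equation}\label{E:G2}
 G_2(q):=\sum_{n\ge0}p_2(n)q^n=\frac{(-q^3;q^3)_\infty}{(q^2;q^2)_\infty}\chi(q),\qquad
 \chi(q):=\sum_{n\ge0}\frac{(-q;q)_nq^{n^2}}{(-q^3;q^3)_n}.
\end{equation}
Bringmann and Mahlburg \cite{BM} obtained a series for $p_2(n)$ with error $O(\log n)$, and Bridges and Bringmann \cite{BB} turned it into an exact formula. Mauth applied this formula to log-concavity \cite{M1} and carried its proof over to lower $1$-run overpartitions \cite{M2}. For related exact formulas see \cite{Ce,JU,Rau}.

Our aim is a simpler proof of the formula of \cite{BB}. Throughout, $h$ is coprime to $k\in\N$, the integer $h'$ satisfies $hh'\equiv-1\Pmod k$, and a star restricts a sum to reduced residues. Let $\w_{h,k}$ be the multiplier of $P$ (see \eqref{E:P}), and write $\w(x):=\w_{h,k}$ if $x=\frac hk$ in lowest terms. Put
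\[
 \Omega_{h,k}:=\frac{\w(\frac hk)\w(\frac{2h}k)\w(\frac{3h}k)}{\w(\frac{6h}k)},\qquad
 K_k(\nu;n):=\sum_{h\Pmod k^*}\Omega_{h,k}\,e^{\frac{\pi i}k(-3\nu^2+\nu)h'-\frac{2\pi inh}k},
\]
and, if $\gcd(k,6)=1$,
\[
 \CK_k(n):=\sum_{h\Pmod k^*}\frac{\w_{h,k}\w_{2h,k}\w_{6h,k}}{\w_{3h,k}^3}e^{-\frac{2\pi inh}k}.
\]
Finally, for $b>0$ and with $I_1$ the modified Bessel function, let
\[
 \CI_{b,k,\nu}(n):=\int_{-1}^1\frac{\sqrt{1-x^2}\,I_1\left(\frac{2\pi}k\sqrt{2bn(1-x^2)}\right)}{\cosh\left(\frac{\pi i}k\left(\nu-\frac16\right)-\frac\pi k\sqrt{\frac b3}\,x\right)}dx.
\]

\begin{theorem}[Bridges--Bringmann]\label{T:main}
For every $n\in\N$,
\begin{align*}
 p_2(n)={}&\frac{5\pi}{36\sqrt{6n}}\sum_{\substack{k\ge1\\\gcd(k,6)=2}}\frac1{k^2}\sum_{\nu\Pmod k}(-1)^\nu K_k(\nu;n)\CI_{\frac5{36},k,\nu}(n)\\
 &+\frac{\pi}{6\sqrt{6n}}\sum_{\substack{k\ge1\\\gcd(k,6)=3}}\frac1{k^2}\sum_{\nu\Pmod k}(-1)^\nu K_k(\nu;n)\CI_{\frac16,k,\nu}(n)\\
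 &+\frac{\pi}{6\sqrt n}\sum_{\substack{k\ge1\\\gcd(k,6)=1}}\frac{\CK_k(n)}kI_1\left(\frac{2\pi\sqrt n}{3k}\right)\\
 &+\frac{\pi}{18\sqrt{6n}}\sum_{\substack{k\ge1\\\gcd(k,6)=1}}\frac1{k^2}\sum_{\nu\Pmod k}(-1)^\nu K_k(\nu;n)\CI_{\frac1{18},k,\nu}(n).
\end{align*}
\end{theorem}

\begin{remarks}\leavevmode\newline
(1) For $\gcd(k,6)=2,3,1$, the sum $K_k(\nu;n)$ is called $K_k^{[4]}$, $K_k^{[6]}$, $K_k^{[8]}$ in \cite{BB}. The divisibility conditions imposed there on $h'$ do not affect it, because $3\nu^2-\nu$ is even.\\
(2) We have corrected two misprints in the arXiv version of \cite{BB}. The third series is printed there with $\CK_k(n)/k^2$ in place of $\CK_k(n)/k$, and the definition of $K_k^{[8]}$ has $-3\nu^2-\nu$, whereas the proof in \cite[Subsection 4.4]{BB} uses $-3\nu^2+\nu$. We derive the power of $k$ in \eqref{E:modterm} and the sign in Lemma \ref{L:Mordell}.\\
(3) The proof also shows that each of the four series over $k$ converges absolutely, and that stopping them at $k=N$ leaves an error $O_\e(e^{4\pi n/N^2}n^\e N^{-1/4+\e})$. For $N=\lfloor\sqrt n\rfloor$ this is $O_\e(n^{-1/8+\e})$.
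\end{remarks}

The proof in \cite{BB} evaluates four quotients of multipliers and bounds eight Kloosterman sums together with their incomplete versions. It then treats eight contributions, separating principal parts and cutting each Farey arc into three pieces. It quotes the transformation laws of $f$, an approximation of the Mordell integrals, an exact formula for the modular part of $G_2$, and a cancellation between two main terms.

We replace this by one observation. At a fixed position on the Ford circles of denominator $k$, the value of $G_2$ is a combination of exponentials $e^{2\pi i\alpha h'}$ whose coefficients have total size $O(\log(2k))$. Such a bound can be checked one factor at a time, and it requires no distinction of cases modulo $6$. It lets us pass from arcs to complete Ford circles with a single error term. On a complete circle everything outside the principal part integrates to exactly zero. Apart from textbook material, we quote only $q$-series identities of Andrews and Watson and the modularity of eta-quotients.

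The individual tools are classical. The contour is Rademacher's \cite{R43}. Summing over $h$ before integrating, and the fourth moment argument in Lemma \ref{L:Kloos}, go back to Kloosterman \cite{Kl} (see also \cite{R38}). Lemma \ref{L:Mordell} is a weak form of Andrews' transformation laws \cite{A66}, proved by Watson's method \cite{W}. The idea that a Mordell integral has a continuous principal part is due to Bringmann and Mahlburg \cite{BM} (see also \cite{BN}).

Section \ref{S:pre} describes the factors of $G_2$ near a root of unity. Section \ref{S:K} contains the exponential sum estimate, from which Theorem \ref{T:main} is deduced in Section \ref{S:CM}.

\section{Preliminaries}\label{S:pre}

\subsection{Modularity of eta-quotients}

Write $e(x):=e^{2\pi ix}$. For $\re(s)>0$ we use the notation
\[
 z:=\frac1{ks},\qquad \tau:=\frac{h+iz}k=\frac hk+\frac i{k^2s},\qquad \tau_1:=\frac{h'}k+is,\qquad q:=e(\tau).
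\]
There is a root of unity $\w_{h,k}$, depending only on $\frac hk$ modulo $1$, such that \cite[Chapter 5]{A76}
\begin{equation}\label{E:P}
 P(q)=\w_{h,k}z^{\frac12}e^{\frac{\pi s}{12}-\frac{\pi z}{12k}}P(e(\tau_1)).
\end{equation}
Let $d\mid6$ and $\delta:=\gcd(d,k)$. Replacing $(h,k,z)$ by $(\frac{dh}\delta,\frac k\delta,\frac{dz}\delta)$ gives, for a root of unity $\zeta$ independent of $s$,
\begin{equation}\label{E:Pd}
 P(q^d)=\w\left(\frac{dh}k\right)\left(\frac{dz}\delta\right)^{\frac12}e^{\frac{\pi\delta^2s}{12d}-\frac{\pi dz}{12k}}P\left(\zeta e^{-\frac{2\pi\delta^2s}d}\right).
\end{equation}
The last factor and its reciprocal are power series in $e^{-\pi s/3}$ with constant term $1$.

We also use the criterion of Gordon, Hughes, and Newman \cite[Theorem 1.64]{O}, in the following form. Let $\eta(\tau):=q^{1/24}(q;q)_\infty$, and let $r_d$, for $d\mid L$, be integers with
\begin{equation}\label{E:GHN}
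 w:=\frac12\sum_{d\mid L}r_d\in\Z,\qquad \sum_{d\mid L}dr_d\equiv\sum_{d\mid L}\frac Ldr_d\equiv0\Pmod{24}.
\end{equation}
Then $\prod_{d\mid L}\eta(d\tau)^{r_d}$ transforms with weight $w$ and trivial multiplier under $\Gamma_1(L)$.

\subsection{Two expressions for $G_2(q)$}

Define
\begin{align*}
 H(q)&:=\frac{P(q)P(q^2)P(q^3)}{P(q^6)}=\frac{\eta(6\tau)}{\eta(\tau)\eta(2\tau)\eta(3\tau)},\\
 g(q)&:=\frac{3P(q)P(q^2)P(q^6)}{4P(q^3)^3}=\frac{3\eta(3\tau)^3}{4\eta(\tau)\eta(2\tau)\eta(6\tau)}.
\end{align*}
Andrews \cite{A05} showed that $G_2=\frac14Hf/P+g$, and \eqref{E:G2} says that $G_2=H\chi/P$. Inserting Watson's Lambert series for $f/P$ and $\chi/P$ \cite{W} gives
\begin{align}
 G_2(q)&=\frac14H(q)\Lambda(q)+g(q),\qquad \Lambda(q):=2\sum_{m\in\Z}\frac{(-1)^mq^{\frac{m(3m+1)}2}}{1+q^m},\label{E:split}\\
 G_2(q)&=H(q)\left(1+\sum_{m\ge1}\frac{(-1)^m(1+q^m)q^{\frac{m(3m+1)}2}}{1-q^m+q^{2m}}\right).\label{E:chi}
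\end{align}

For $L=72$, the last two sums in \eqref{E:GHN} equal $0$ and $-120$ for $H$, and $0$ and $-48$ for $g$. So $H$ and $g$ have weights $-1$ and $0$ on $\Gamma_1(72)$. Moreover, \eqref{E:Pd} yields absolutely convergent expansions
\begin{equation}\label{E:exp}
 \frac{H(q)}z=\Omega_{h,k}e^{\pi\left(b+\frac1{12}\right)s}\Bigg(1+\sum_{j\ge1}u_je^{-\frac{\pi js}3}\Bigg),\qquad
 g(q)=C_{h,k}e^{\pi\beta s}\Bigg(1+\sum_{j\ge1}v_je^{-\frac{\pi js}3}\Bigg).
\end{equation}
Here $u_j$, $v_j$, and $C_{h,k}$ depend only on $h$ and $k$, and the exponents are
\begin{equation}\label{E:table}
 \renewcommand{\arraystretch}{1.3}
 \begin{array}{c|cccc}
  \gcd(k,6)&1&2&3&6\\\hline
  b&\frac1{18}&\frac5{36}&\frac16&-\frac1{12}\\
  \beta&\frac1{18}&\frac29&-\frac12&0
 \end{array}
\end{equation}
We need $C_{h,k}$ only for $\gcd(k,6)=1$, where it equals $\frac12\w_{h,k}\w_{2h,k}\w_{6h,k}\w_{3h,k}^{-3}$.

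\subsection{Mordell integrals}

For odd $r\in\Z$ let
\[
 M_r:=\frac1k\sum_{\nu\Pmod k}(-1)^\nu e^{\frac{\pi i}k(-3\nu^2+r\nu)h'}\int_\R\frac{e^{-3\pi sx^2}}{\cosh\left(\frac{\pi i}k\left(\nu-\frac r6\right)-\frac{\pi x}k\right)}dx,
\]
where a term is omitted if its denominator vanishes at $x=0$. This can happen only if $3\mid r$. Under $\nu\mapsto\nu+k$ the integral and the factor in front of it both change sign, so $M_r$ is well-defined. The substitution $(\nu,x)\mapsto(-\nu,-x)$ shows that $M_{-r}=M_r$.

For real $x$ and $y$, the number $|\cosh(\frac\pi k(iy-x))|$ is at least $|\cos(\frac{\pi y}k)|$, and hence at least $\frac2k$ times the distance from $y$ to $\frac k2+k\Z$. For $y=\nu-\frac r6$ this distance is at least $\frac16$ in every term that is kept. Comparison with the harmonic series gives, uniformly in $r$ and $x$ and with the same omission,
\begin{equation}\label{E:log}
 \frac1k\sum_{\nu\Pmod k}\left|\cosh\left(\frac{\pi i}k\left(\nu-\frac r6\right)-\frac{\pi x}k\right)\right|^{-1}\ll\log(2k).
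\end{equation}

\begin{lemma}\label{L:Mordell}
Let $\kappa:=(-1)^{\frac k2+1}e^{\frac{\pi i}2(1-\frac{3k}2)h'}$ if $k$ is even and $\kappa:=0$ if $k$ is odd. For $\re(s)>0$,
\[
 z\Lambda(q)=\kappa+\sum_{r\text{ odd}}\left(e^{-\frac{\pi r^2s}{12}}M_r+\sum_\lambda c_{r,\lambda}\,e(\alpha_{r,\lambda}h')\,e^{-\pi\lambda(r-3\lambda)s}\right),
\]
where $\lambda\in\frac k2+\Z$ runs over $0<\frac\lambda r\le\frac16$, and $c_{r,\lambda}\in\{\pm1,\pm2\}$ and $\alpha_{r,\lambda}\in\R$ depend only on $k$, $r$, and $\lambda$. The sum over $\lambda$ is empty for $r=\pm1$. It has at most $|r|$ terms, each with $\lambda(r-3\lambda)\ge\frac{|r|}4$.
\end{lemma}

\begin{proof}
The last two sentences follow from $\frac12\le|\lambda|\le\frac{|r|}6$. Together with \eqref{E:log}, they show that the right-hand side is holomorphic in $s$. We may therefore assume that $s>0$.

In $\Lambda(q)=\sum_{m\in\Z}(-1)^me^{3\pi i\tau m^2}/\cos(\pi m\tau)$, write $m=k\ell-h'\nu$ with $1\le\nu\le k$ and $\ell\in\Z$. Then $hm=\nu+k\mu$ with $\mu:=h\ell-\frac{hh'+1}k\nu$, so
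\[
 \cos(\pi m\tau)=(-1)^\mu\cosh\left(\tfrac\pi k(i\nu-zm)\right),\qquad
 e^{3\pi i\tau m^2}=(-1)^{m\mu+\ell\nu}e^{-\frac{3\pi i\nu^2h'}k}e^{-3\pi s(zm)^2}.
\]
The map $(\ell,\nu)\mapsto(m,\mu)$ has determinant $-1$. Thus $m,\mu$ are both even exactly if $\ell,\nu$ are, which means that $m+\mu+m\mu\equiv\ell+\nu+\ell\nu\Pmod2$. With $\theta:=\frac{h'\nu}k$, we obtain
\[
 \Lambda(q)=\sum_{\nu=1}^k(-1)^\nu e^{-\frac{3\pi i\nu^2h'}k}\sum_{\ell\in\Z}(-1)^\ell\phi_\nu\left(\frac{\ell-\theta}s\right),\qquad
 \phi_\nu(x):=\frac{e^{-3\pi sx^2}}{\cosh\left(\frac\pi k(i\nu-x)\right)}.
\]
The poles of $\phi_\nu$ are simple and lie at $x=i\lambda$ with $\lambda\in\nu+\frac k2+k\Z$. The reciprocal of the denominator has residue $\pm\frac{ik}\pi$ there.

Apply the residue theorem to $\pi s\phi_\nu(x)/\sin(\pi(sx+\theta))$ on the strip $|\im(x)|\le\frac16$. The zeros of the sine produce the sum over $\ell$. The only other pole is $x=0$ in the case $\nu=\frac k2$, and its residue is $i^{h'}/z$. On the boundary we expand $1/\sin(y)=\mp2i(e^{\pm iy}+e^{\pm3iy}+\cdots)$ for $\pm\im(y)>0$. Since $zs=\frac1k$, the result is
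\[
 z\Lambda(q)=\kappa+\frac1k\sum_{r\text{ odd}}\sum_{\nu=1}^k(-1)^\nu e^{\frac{\pi i}k(-3\nu^2+r\nu)h'}\int_{\R+\frac i6\sgn(r)}\phi_\nu(x)e^{\pi irsx}dx.
\]
Now move the path to $\R+\frac{ir}6$. As
\[
 -3\pi sx^2+\pi irsx=-3\pi s\left(x-\frac{ir}6\right)^2-\frac{\pi r^2s}{12},
\]
the new integrals add up to $e^{-\pi r^2s/12}M_r$. Each pole $i\lambda$ that is crossed adds $\pm2ke^{-\pi\lambda(r-3\lambda)s}$ to the integral. If a pole lies on the new path, then the integrand is odd about it, so the principal value vanishes and half of this amount is added. Each $\lambda$ occurs for exactly one $\nu$, and the lemma follows.
\end{proof}

\section{Kloosterman sums}\label{S:K}

In this section $n,k\in\N$ and $\e>0$, and $J$ is a set of at most $k$ consecutive integers. In a sum over $h'$, the residue class of $h$ is determined by $hh'\equiv-1\Pmod k$.

\subsection{The classical sums}

Kloosterman's elementary exponent $\frac34$ is enough for our purposes, and we include its proof.

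\begin{lemma}\label{L:Kloos}
Uniformly in $\alpha\in\R$ and $J$,
\[
 \sum_{\substack{h'\in J\\\gcd(h',k)=1}}e\left(\alpha h'-\frac{nh}k\right)\ll_\e\gcd(n,k)^{\frac14}k^{\frac34+\e}.
\]
\end{lemma}

\begin{proof}
Let $S(a,m):=\sum_{h\Pmod k^*}e(\frac{ah+mh'}k)$. Then $\sum_{a,m\Pmod k}|S(a,m)|^4$ is $k^2$ times the number of solutions of $h_1+h_2\equiv h_3+h_4$ and $h_1'+h_2'\equiv h_3'+h_4'$ in reduced residues. Multiplying the second congruence by $h_1h_2h_3h_4$ and eliminating $h_4$ gives
\[
 (h_1+h_2)(h_3-h_1)(h_3-h_2)\equiv0\Pmod k.
\]
So the three factors are divisible by $d_1$, $d_2$, $d_3$, respectively, for one of the $O_\e(k^\e)$ factorizations $k=d_1d_2d_3$. Each factorization allows $k^2$ triples of factors modulo $k$, and each triple comes from at most two solutions. Hence the fourth moment is $O_\e(k^{4+\e})$. For a unit $u$ modulo $k$ we have $S(a,m)=S(au,mu^{-1})$, and $au$ takes $\varphi(k/\gcd(a,k))\gg_\e k^{1-\e}/\gcd(a,k)$ values. It follows that $S(a,m)\ll_\e\gcd(a,k)^{1/4}k^{3/4+\e}$.

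By orthogonality, the sum in the lemma equals
\[
 \frac1k\sum_{m\Pmod k}S(-n,m)\sum_{y\in J}e\left(\left(\alpha-\frac mk\right)y\right).
\]
The geometric sum is bounded by $\min(k,|\sin(\pi(\alpha-\frac mk))|^{-1})$, and these bounds add up to $O(k\log(2k))$.
\end{proof}

\subsection{Sums of values of $G_2$}

The next lemma is the main step.

\begin{lemma}\label{L:key}
Let $F\in\{G_2,g\}$. Uniformly in $J$ and in $s$ with $\re(s)=1$,
\[
 \sum_{\substack{h'\in J\\\gcd(h',k)=1}}F(q)\,e\left(-\frac{nh}k\right)\ll_\e\gcd(n,k)^{\frac14}k^{\frac34+\e}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and $s$, and regard all quantities as functions of the integer $h'$ coprime to $k$. For such a function $\Phi$, define the Wiener norm
\[
 \|\Phi\|:=\inf\Bigg\{\sum_j|c_j|:\ \Phi(h')=\sum_jc_je(\alpha_jh')\text{ for all }h',\text{ with }c_j\in\C,\ \alpha_j\in\R\Bigg\}.
\]
It is subadditive and submultiplicative. By Lemma \ref{L:Kloos} it suffices to show that $\|F(q)\|\ll\log(2k)$. By \eqref{E:split}, this follows once we know that, with absolute constants,
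\[
 \|z\Lambda(q)\|\ll\log(2k),\qquad \|H(q)/z\|\ll1,\qquad \|g(q)\|\ll1.
\]

The integrals in $M_r$ do not involve $h'$, so \eqref{E:log} gives $\|M_r\|\ll\log(2k)$. Hence, by Lemma \ref{L:Mordell},
\[
 \|z\Lambda(q)\|\le1+\sum_{r\text{ odd}}\left(e^{-\frac{\pi r^2}{12}}\|M_r\|+2|r|e^{-\frac{\pi|r|}4}\right)\ll\log(2k).
\]

For the other two bounds, view $H$ and $g$ as functions on the upper half-plane and let
\[
 \gamma:=\begin{pmatrix}h&-\frac{hh'+1}k\\k&-h'\end{pmatrix}\in\mathrm{SL}_2(\Z).
\]
Then $\tau=\gamma\tau_1$ and $k\tau_1-h'=\frac iz$. In terms of the usual slash operator,
\[
 H(q)/z=-i(H|_{-1}\gamma)(\tau_1),\qquad g(q)=(g|_0\gamma)(\tau_1).
\]
The coset $\Gamma_1(72)\gamma$ is determined by the bottom row of $\gamma$ modulo $72$. Therefore $H|_{-1}\gamma$ and $g|_0\gamma$ have period $72$ and depend only on $k$ and $h'$ modulo $72$. On each residue class of $h'$ modulo $72$, both $H(q)/z$ and $g(q)$ thus have the form
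\[
 \sum_{m\in\Z}a_m\,e\left(\frac{m\tau_1}{72}\right)=\sum_{m\in\Z}a_me^{-\frac{\pi ms}{36}}e\left(\frac{mh'}{72k}\right),
\]
where the sequence $(a_m)$ comes from a fixed finite list. These are Fourier series of holomorphic functions, so $\sum_m|a_m|e^{-\pi m/36}\ll1$. Finally, the indicator function of $h'\equiv a\Pmod{72}$ equals $\frac1{72}\sum_{j=1}^{72}e(\frac{j(h'-a)}{72})$ and has norm at most $1$. Summing over $a$ completes the proof.
\end{proof}

\section{The Circle Method}\label{S:CM}

Fix $n\in\N$. For a function $\Psi$ on the line $s=1+it$, and for $F\in\{G_2,g\}$, put
\[
 \CL_k[\Psi]:=\frac1{k^2}\int_\R\Psi(s)e^{\frac{2\pi n}{k^2s}}\frac{dt}{s^2},\qquad
 R_k(F):=\sum_{h\Pmod k^*}e\left(-\frac{nh}k\right)\CL_k[F(q)].
\]
Lemma \ref{L:key} gives $R_k(F)\ll_{n,\e}k^{-5/4+\e}$, so $\sum_kR_k(F)$ converges absolutely. We first show that $\sum_kR_k(G_2)=p_2(n)$ and then compute the terms.

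\subsection{Completing the Ford circles}

\begin{lemma}\label{L:Ford}
For $N\in\N$ and $\e>0$,
\[
 \sum_{k=1}^NR_k(G_2)-p_2(n)\ll_\e e^{\frac{4\pi n}{N^2}}n^\e N^{-\frac14+\e}.
\]
\end{lemma}

\begin{proof}
We recall Rademacher's contour (see \cite{R43} or \cite[Chapter 5]{Ap}). As $t$ runs through $\R$, the point $\tau=\frac hk+\frac i{k^2s}$ runs clockwise around the Ford circle at $\frac hk$, and $d\tau=\frac{dt}{k^2s^2}$. Let $k_1$ and $k_2$ be the denominators of the left and right neighbors of $\frac hk$ among the fractions with denominator at most $N$. Then
\begin{equation}\label{E:Farey}
 hk_1\equiv1\Pmod k,\qquad hk_2\equiv-1\Pmod k,\qquad N-k<k_1,k_2\le N,
\end{equation}
and the circle touches those of the two neighbors at $t=-\frac{k_1}k$ and $t=\frac{k_2}k$. For $0\le h<k\le N$, the arcs between these points form a path in the upper half-plane from some $\tau_0$ to $\tau_0+1$. By Cauchy's theorem,
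\[
 p_2(n)=\sum_{k=1}^N\frac1{k^2}\sum_{h\Pmod k^*}e\left(-\frac{nh}k\right)\int_{-k_1/k}^{k_2/k}G_2(q)e^{\frac{2\pi n}{k^2s}}\frac{dt}{s^2}.
\]
The difference in the lemma is therefore
\begin{equation}\label{E:error}
 \sum_{k=1}^N\frac1{k^2}\int_\R\Bigg(\sum_{\substack{h\Pmod k^*\\kt\notin[-k_1,k_2]}}G_2(q)\,e\left(-\frac{nh}k\right)\Bigg)e^{\frac{2\pi n}{k^2s}}\frac{dt}{s^2}.
\end{equation}

By \eqref{E:Farey}, we may take $h'=k_2$ if $t>0$ and $h'=-k_1$ if $t<0$. The inner sum then runs over those $h'$ coprime to $k$ that have the sign of $t$ and satisfy $N-k<|h'|\le N$ and $|h'|<k|t|$. So Lemma \ref{L:key} applies to it. The sum is empty unless $1+|t|>\frac Nk$. Since $|s|^2\ge\frac12(1+|t|)^2$, in this range we have
\[
 \re\left(\frac1{k^2s}\right)=\frac1{k^2|s|^2}\le\frac2{N^2},\qquad \int_{1+|t|>N/k}\frac{dt}{k^2|s|^2}\le\frac4{kN}.
\]
Writing $k=dj$ with $d=\gcd(n,k)$, we see that \eqref{E:error} is
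\[
 \ll_\e\frac{e^{\frac{4\pi n}{N^2}}}N\sum_{k=1}^N\gcd(n,k)^{\frac14}k^{-\frac14+\e}
 \le e^{\frac{4\pi n}{N^2}}N^{\e-1}\sum_{d\mid n}\sum_{j=1}^Nj^{-\frac14}
 \ll_\e e^{\frac{4\pi n}{N^2}}n^\e N^{-\frac14+\e}.\qedhere
\]
\end{proof}

\subsection{The integral over one circle}

Fix $h$ and $k$. For $a\in\R$ and $j\in\N_0$, the integral $\frac1{2\pi}\int_\R e^{as}s^{-j-2}dt$ equals $\frac{a^{j+1}}{(j+1)!}$ if $a>0$ and vanishes otherwise. Expanding $e^{2\pi n/(k^2s)}$ and using $I_1(x)=\sum_{j\ge0}\frac{(x/2)^{2j+1}}{j!(j+1)!}$, we find that
\begin{equation}\label{E:Laplace}
 \CL_k\left[e^{\pi As}\right]=
 \begin{cases}
  \frac{2\pi}k\sqrt{\frac A{2n}}\,I_1\left(\frac{2\pi}k\sqrt{2An}\right)&\text{if }A>0,\\
  0&\text{if }A\le0.
 \end{cases}
\end{equation}

Insert \eqref{E:exp} and Lemma \ref{L:Mordell} into \eqref{E:split}. This writes $G_2(q)$ as a superposition, by sums and by integrals over $x$, of exponentials $e^{\pi As}$ with $A\in\R$. It converges absolutely for $\re(s)=1$, so $\CL_k$ may be applied termwise. By \eqref{E:table}, both $\beta$ and $b+\frac1{12}$ are at most $\frac14$. All exponents in Lemma \ref{L:Mordell} are at most $0$, and those with $|r|\ge3$ are at most $-\frac34$. Hence every term with $j\ge1$ or $|r|\ge3$ has $A<0$. Collecting these terms in $E(s)$ and recalling that $M_{-1}=M_1$, we get
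\begin{equation}\label{E:principal}
 G_2(q)=D(s)+\frac12\Omega_{h,k}e^{\pi bs}M_1+E(s),\qquad
 D(s):=C_{h,k}e^{\pi\beta s}+\frac\kappa4\Omega_{h,k}e^{\pi\left(b+\frac1{12}\right)s},
\end{equation}
where $\CL_k[E]=0$ and $E$ is bounded for $\re(s)\ge1$.

\begin{lemma}\label{L:cancel}
If $\gcd(k,6)>1$, then $\CL_k[D]=0$.
\end{lemma}

\begin{proof}
If $3\mid k$, then $D$ contains no positive exponent, by \eqref{E:table} and because $\kappa=0$ for odd $k$. So let $\gcd(k,6)=2$. Then $D(s)=ce^{2\pi s/9}$ for a constant $c$, and \eqref{E:principal} gives
\[
 G_2(q)=ce^{\frac{2\pi s}9}+O\left(e^{\frac{5\pi s}{36}}\right)
\]
as $s\to\infty$ through real values. For such $s$, each $q^m$ with $m\ge1$ lies on a segment from $0$ to a $k$-th root of unity. As $6\nmid k$, these segments avoid $e^{\pm\pi i/3}$, so the denominators in \eqref{E:chi} are bounded away from zero. The expression in parentheses there is thus $\ll\sum_{m\ge0}|q|^{m^2}\ll s^{1/2}$, while $H(q)\ll s^{-1}e^{2\pi s/9}$ by \eqref{E:exp}. Hence $G_2(q)=o(e^{2\pi s/9})$, and $c=0$.
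\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Lemma \ref{L:Ford} shows that $p_2(n)=\sum_{k\ge1}R_k(G_2)$. It remains to apply $\CL_k$ to the first two terms of \eqref{E:principal}.

By Lemma \ref{L:cancel}, the term $D$ contributes only if $\gcd(k,6)=1$. In that case $D(s)=C_{h,k}e^{\pi s/18}$, and \eqref{E:Laplace} gives
\begin{equation}\label{E:modterm}
 \sum_{h\Pmod k^*}e\left(-\frac{nh}k\right)\CL_k[D]=R_k(g)=\frac\pi{6\sqrt n}\frac{\CK_k(n)}kI_1\left(\frac{2\pi\sqrt n}{3k}\right).
\end{equation}
These terms form the third series of the theorem.

The exponents in $e^{\pi bs}M_1$ are $A=b-3x^2$. If $6\mid k$, then all of them are negative and there is no contribution. Otherwise only $|x|<\sqrt{b/3}$ contributes. After the substitution $x\mapsto\sqrt{b/3}\,x$ we have $A=b(1-x^2)$, and \eqref{E:Laplace} gives
\[
 \sum_{h\Pmod k^*}e\left(-\frac{nh}k\right)\CL_k\left[\frac12\Omega_{h,k}e^{\pi bs}M_1\right]
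 =\frac{\pi b}{\sqrt{6n}}\frac1{k^2}\sum_{\nu\Pmod k}(-1)^\nu K_k(\nu;n)\CI_{b,k,\nu}(n).
\]
For $b=\frac5{36}$, $\frac16$, and $\frac1{18}$, these terms form the first, second, and fourth series. Since $\sum_kR_k(G_2)$ and $\sum_kR_k(g)$ converge absolutely, so does each of the four series, and they may be summed separately. \qed

\end{document}
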